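\documentclass[reqno]{article}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newcommand\proof{\par\noindent{\bf Proof}\ \ }
\newcommand\proofof[1]{\par\noindent{\bf Proof of #1}\ \ }
\newcommand\finproof{{\ }\hfill\rule{2mm}{2mm}\medskip\par}
\newcommand\step[1]{\par\medskip\noindent{\em #1 step.}\ }
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Remark}[theorem]{Remark}
\newenvironment{remark}{\begin{Remark}\em}{\end{Remark}}
\newtheorem{Example}[theorem]{Example}
\newenvironment{example}{\begin{Example}\em}{\end{Example}}

\newcommand\N{\mathbb{N}}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\T{\mathbb{T}}
\newcommand\G{\mathbb{G}}
\newcommand\M{\mathcal{M}}
\newcommand\K{\mathcal{K}}
\newcommand\Rig{\mathcal{N}}
\newcommand\Cpt{\mathcal{C}}
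\newcommand\laws{\mathcal{P}}
\newcommand\ee{\mathbf{e}}
\newcommand\prob{\mathrm{P}}
\newcommand\expect{\mathrm{E}}
\newcommand\ip[2]{\langle #1,#2\rangle}
\newcommand\tq{;\,}
\renewcommand\epsilon{\varepsilon}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\law}{law}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\allowdisplaybreaks
\numberwithin{equation}{section}

\title{A Massera trichotomy for almost periodic\\ stochastic evolution equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider semilinear stochastic evolution equations with linear part $A$, additive noise of covariance $Q$, and an almost periodic drift with an arbitrary Lipschitz constant. We determine all pairs $(A,Q)$ for which one bounded solution always yields solutions which are almost periodic, or almost automorphic, in distribution. Let $\kappa=\dim(\ker Q\cap\Dom A^*)$ if $A$ generates a compact semigroup, and $\kappa=\infty$ otherwise. Almost periodicity holds for all drifts if, and only if, $\kappa=0$. Almost automorphy, for a residual set of equations in the hull, holds for all drifts if, and only if, $\kappa\leq1$. The main step is a stochastic counterpart of a theorem of Shen and Yi: when $\kappa=1$, every minimal set of laws is an almost one-to-one extension of the hull. No smallness, monotonicity, separation or bracket condition is assumed.
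\end{abstract}

\section{Introduction}

A basic question about a differential equation with recurrent coefficients is whether it has an equally recurrent solution as soon as it has a bounded one. For stochastic equations, Bedouhene, Challali, Mellah, Raynaud de Fitte and Smaali \cite{BCMRS} showed that almost automorphy has to be understood in distribution, and not in quadratic mean. They obtained such solutions for semilinear equations whose Lipschitz constant is small compared with the decay rate of the linear part. In that regime the equation is a contraction, and the noise is only a term to be estimated.

We remove the smallness condition and answer the question for additive noise. Consider, in a Hilbert space,
\begin{equation}\label{eq:intro}
dX(t)=\bigl(AX(t)+f(t,X(t))\bigr)\,dt+dW(t),
\end{equation}
where $A$ generates a $C_0$-semigroup $S$, the Wiener process $W$ has nuclear covariance $Q$, and $f$ is almost periodic in $t$ and Lipschitz in $x$. The answer depends on one number,
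\begin{equation}\label{eq:kappa}
\kappa=\begin{cases}
\dim(\ker Q\cap\Dom A^*)&\text{if $S(t)$ is compact for every $t>0$,}\\
\infty&\text{otherwise.}
\end{cases}
\end{equation}
In $\R^d$, this is the number $d-\operatorname{rank}Q$ of directions missed by the noise. Assume that \eqref{eq:intro} has a solution which is bounded in probability on $[0,\infty)$. Our main result, Theorem~\ref{theo:main}, is the following trichotomy.
\begin{itemize}
\item If $\kappa=0$, there is a solution which is almost periodic in distribution.
\item If $\kappa=1$, every equation in a residual subset of the hull has a solution which is almost automorphic in distribution. There may be no almost periodic one, and the residual set may be a proper subset.
\item If $\kappa\geq2$, it may happen that no equation of the hull has a solution with almost automorphic, or even pseudo almost automorphic, one-dimensional distributions.
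\end{itemize}
The negative statements hold for \emph{every} pair $(A,Q)$ with the given value of $\kappa$, and for drifts under which all solutions are bounded.

The central case is $\kappa=1$. It includes all planar systems with nonzero additive noise, and reaction-diffusion equations whose noise misses only the constant mode. The missing coordinate may be coupled to the others in any way, so it is neither Markovian nor subject to a comparison principle. It may feel the noise in some regions and be deterministic in others. We show that the laws in a minimal set nevertheless carry an order structure: the quantile levels at which the missing coordinate is deterministic are the same for all of them. At those levels the dynamics is that of a scalar ordinary differential equation. At the other levels the noise makes the laws merge.

The noise is additive throughout, and we make no claim about the multiplicative noise allowed in \cite{BCMRS}.

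\paragraph{Historical comments}
Massera \cite{Massera} proved that a scalar periodic equation with a bounded solution has a periodic one. The almost periodic analogue fails, for dissipative equations \cite{FF} and for linear ones \cite{Johnson}. What survives is almost automorphy. For scalar equations, and for scalar parabolic equations with separated boundary conditions, minimal sets are almost one-to-one extensions of the hull; see Shen and Yi \cite{SY}. The scalar result is the case $H=\R$, $Q=0$ of our Theorem~\ref{theo:minimal}.

For stochastic equations, the contraction method goes back at least to Da Prato and Tudor \cite{DPT}. After \cite{BCMRS} it was extended to other kinds of recurrence \cite{CL,RdF} and to strongly monotone coefficients \cite{ChengLiu}. Liu and Wang \cite{LW} start from a bounded solution, as we do, but they need a separation condition of Favard's or Amerio's type, and \cite{LLW} needs stability. A different route uses mixing. Feng, Qu and Zhao \cite{FQZ} work in finite dimension under Lyapunov and local Doeblin conditions. Liu and Lu \cite{LL} treat the quasi-periodically forced Navier--Stokes equations under a bracket condition as in \cite{HM}. In these two works the recurrent family of laws is unique.

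Our case $\kappa=0$ is close to what asymptotic coupling \cite{Hairer,BKS} leads one to expect, and we get it as a degenerate case of the proof. To our knowledge, the theorem for $\kappa=1$ and the necessity of the conditions are new.

Several of our tools have a history. Couplings built from controls, and concave transport costs, appear in \cite{Hairer,BKS,KNS}. The use of continuity points of an extremal solution is classical \cite{SY}. The ordinary differential equations behind two of our counterexamples are of known types \cite{Johnson,GW}, and we construct them by the category method of Fathi and Herman \cite{FH} and Glasner and Weiss \cite{GW}. Compactness of $S$ was used to turn boundedness into tightness in \cite{DGZ}, and Vrko\v{c} \cite{Vrkoc} showed by a deterministic example that it cannot simply be dropped.

\paragraph{Organization of the paper}
Section~\ref{sec:def} recalls the link between almost automorphy and minimal flows, and introduces the semiflow of laws. Section~\ref{sec:counter} gives the counterexamples. In Section~\ref{sec:SDE}, we describe the minimal sets of laws when $\kappa\leq1$ and deduce the trichotomy.

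\section{Almost automorphy for flows and for laws of solutions}\label{sec:def}

\subsection{Notations and definitions}
Throughout, $H$ is a real separable Hilbert space with norm $|\cdot|$. For a Polish space $E$, the space $\laws(E)$ of Borel probability measures on $E$ carries the narrow topology.

\paragraph{Almost automorphy}
A continuous function $u:\R\to E$ is \emph{almost automorphic} if every real sequence has a subsequence $(t_n)$ such that, for all $t$, the limit $v(t)=\lim u(t+t_n)$ exists and $\lim v(t-t_n)=u(t)$. As in \cite{BCMRS}, a continuous process $X$ is \emph{almost automorphic in one-dimensional distributions} if $t\mapsto\law X(t)$ is almost automorphic. It is \emph{almost automorphic in distribution} if the stronger property holds that $t\mapsto\law X(t+\cdot)\in\laws(C(\R,H))$ is almost automorphic. Here $C(\R,H)$ has the topology of locally uniform convergence. The almost periodic notions are analogous.

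\paragraph{Flows}
We write flows as $(\theta,t)\mapsto\theta\cdot t$. A point $\theta$ is almost periodic or almost automorphic if $t\mapsto\theta\cdot t$ is so. We use Veech's theorem \cite{Veech} (see also \cite[Part I]{SY}): \emph{a point with compact orbit closure is almost automorphic if, and only if, this closure is minimal and the point is alone in its fibre over the maximal equicontinuous factor}. In that case the almost automorphic points are residual in the orbit closure. Two points are \emph{proximal} if their orbits have a common limit along a common sequence of times. Proximal points have the same image in the maximal equicontinuous factor.

\subsection{The equation and the semiflow of its laws}
Let $\Theta$ be a compact metric space with a minimal flow. We consider the equations
\begin{equation}\label{eq:SDE}
dX(t)=\bigl(AX(t)+f(\theta\cdot t,X(t))\bigr)\,dt+dW(t),\qquad\theta\in\Theta,
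\end{equation}
under the following assumptions.
\begin{enumerate}[(i)]
\item $W$ is an $H$-valued Wiener process with nuclear covariance $Q$. We set $B=Q^{1/2}$.
\item $A$ generates a $C_0$-semigroup $S$ on $H$. We set $V=\ker Q\cap\Dom A^*$ and define $\kappa$ by \eqref{eq:kappa}.
\item $f:\Theta\times H\to H$ is continuous and $|f(\theta,x)-f(\theta,x')|\leq L|x-x'|$ for some constant $L$.
\end{enumerate}
For \eqref{eq:intro}, $\Theta$ is the \emph{hull} of the drift, that is, the closure of its time translates for uniform convergence on compact sets. All its points are then almost periodic. Compact almost automorphic drifts, in the terminology of \cite{BCMRS}, are covered too: such a drift is an almost automorphic point of its minimal hull.

A \emph{solution} is a continuous adapted mild solution, on some stochastic basis for which $W$ is a Wiener process. It is \emph{bounded in probability} if $\sup_t\prob(|X(t)|>R)\to0$ as $R\to\infty$.

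\paragraph{The solution map}
For $z\in C([0,T],H)$, let $\Phi(\theta,x,z)$ be the solution to
$$X(t)=S(t)x+\int_0^tS(t-s)f(\theta\cdot s,X(s))\,ds+z(t),\qquad 0\leq t\leq T.$$
By Gronwall's lemma, $\Phi$ is continuous with values in $C([0,T],H)$. If $X=\Phi(\theta,x,z)$, $X'=\Phi(\theta,x',z')$ and $v=S(\cdot)(x'-x)+z'-z$, then
\begin{equation}\label{eq:gronwall}
|X'(t)-X(t)|\leq|v(t)|+C_T\int_0^T|v(s)|\,ds .
\end{equation}
The solution to \eqref{eq:SDE} starting from $x$ is $\Phi(\theta,x,W_A)$, where $W_A(t)=\int_0^tS(t-s)\,dW(s)$. We denote by $P^\theta_t(x,\cdot)$ its law at time $t$.

For $u\in L^2(0,T;H)$, with norm $\|u\|$, set $\Lambda u(t)=\int_0^tS(t-s)Bu(s)\,ds$. The process $W_A$ is a Gaussian vector in $C([0,T],H)$ whose Cameron--Martin space is the range of $\Lambda$. We use three standard facts (see \cite{DPZ}).
\begin{enumerate}[(G1)]
\item The support of $\law W_A$ is the closure of the range of $\Lambda$.
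\item $|\expect F(W_A+\Lambda u)-\expect F(W_A)|\leq\|u\|$ for every Borel function $F$ with values in $[0,1]$.
\item If $\|u\|=1$, then $W_A=Z+\xi\Lambda u$, where $\xi$ is standard normal and independent of the process $Z$.
\end{enumerate}

\paragraph{The semiflow}
The formula $(\theta,\mu)\cdot t=(\theta\cdot t,\mu P_t^\theta)$, $t\geq0$, defines a continuous semiflow on $\Theta\times\laws(H)$. An \emph{entire orbit over $\theta$} is a family $m_t=(\theta\cdot t,\mu_t)$, $t\in\R$, such that $m_s\cdot t=m_{s+t}$ for $t\geq0$. By the Markov property and Kolmogorov's theorem, the entire orbits are exactly the families of marginals of solutions on $\R$. The law of such a solution on $[s,s+T]$ is a continuous function of $m_s$.

A \emph{minimal set} $\M$ is a nonempty compact forward invariant set with no proper subset of the same kind. We denote by $\M_\theta$ its fibre over $\theta$. Minimality gives $\M\cdot t=\M$. Hence every point of $\M$ lies on an entire orbit in $\M$, all fibres are nonempty, and $\M_{\theta\cdot t}=\M_\theta\cdot t$.

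\begin{lemma}\label{lem:compact}
Assume that $S(t)$ is compact for $t>0$. Then the operator
$$H\times L^2(0,T;H)\to H,\qquad(v,w)\mapsto S(T)v+\int_0^TS(T-s)w(s)\,ds,$$
is compact. If a solution is bounded in probability on $[0,\infty)$ (respectively on $\R$), its laws for $t\geq1$ (respectively for $t\in\R$) are tight.
\end{lemma}
\proof
Stop the integral at $T-\epsilon$. The resulting operator factors through $S(\epsilon)$, and it converges in norm to ours as $\epsilon\to0$. Now take $T=1$. The variable $X(t+1)$ is the sum of a variable distributed as $W_A(1)$ and of the image of $\bigl(X(t),f(\theta\cdot(t+\cdot),X(t+\cdot))\bigr)$. By \eqref{eq:gronwall}, this pair is bounded in probability, uniformly in $t$.
\finproof

\section{Counterexamples to almost periodicity and almost automorphy in distribution}\label{sec:counter}

Call a drift \emph{dissipative} if, for every $\theta$, every solution with square integrable initial value is bounded in quadratic mean on $[0,\infty)$. All drifts in our examples are dissipative. The next lemma places a prescribed system inside \eqref{eq:SDE}.

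\begin{lemma}\label{lem:embed}
Let $E$ be $\R$, $\C$ or $\ell^2(\N,\C)$, seen as a real Hilbert space. Let $\Pi,K:H\to E$ be bounded operators with coordinates $\Pi_n,K_n$, and let $\Pi$ be onto. Assume that $\re\Pi_n$ and $\im\Pi_n$ are scalar products with vectors of $\Dom A^*$, and that, for some real numbers $\omega_n$,
\begin{equation}\label{eq:intertwine}
\Pi_nAx=i\omega_n\Pi_nx+K_nx,\qquad x\in\Dom A.
\end{equation}
Let $F:\Theta\times E\to E$ be continuous, and uniformly Lipschitz in its second variable. Then there is a drift $f$ satisfying {\rm(iii)} such that, for every solution $X$, the process $z=\Pi X$ solves
\begin{equation}\label{eq:factor}
dz_n=\bigl(i\omega_nz_n+F_n(\theta\cdot t,z)\bigr)\,dt+\Pi_n\,dW .
\end{equation}
If $X(0)$ is square integrable and $z$ is bounded in quadratic mean, so is $X$.
\end{lemma}
\proof
Let $J$ be a bounded right inverse of $\Pi$. Choose $\lambda$ so large that $A-JK-\lambda$ generates an exponentially stable semigroup, and set
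$$f(\theta,x)=-JKx-\lambda x+J\bigl(\lambda\Pi x+F(\theta,\Pi x)\bigr).$$
Then $\Pi f(\theta,x)=-Kx+F(\theta,\Pi x)$. This gives \eqref{eq:factor}, because mild solutions are weak solutions. Finally, $X$ solves an exponentially stable linear equation with forcing term $J(\lambda z+F(\theta\cdot t,z))$.
\finproof

\subsection{Directions missed by the noise}
If $\dim V\geq k$, with $k=1$ or $2$, let $\Pi$ consist of the scalar products with $k$ orthonormal vectors of $V$. Then \eqref{eq:intertwine} holds with $\omega_n=0$, and $\Pi W=0$. Thus \eqref{eq:factor} is an arbitrary ordinary differential equation $z'=F(\theta\cdot t,z)$ in $\R$ or $\C$. We take $\Theta=\T^2=\R^2/\mathbb Z^2$ and $\theta\cdot t=\theta+(t,\alpha t)$.

\begin{lemma}\label{lem:baire}
Let $\G$ be a closed subgroup of $GL(2,\C)$ with Lie algebra $\mathfrak g$. Let $\Sigma$ be a closed subsemigroup of $\G$ in which every element is joined to the identity $I$ by a smooth path. There are an irrational $\alpha$ and $a\in C^\infty(\T^2,\mathfrak g)$ such that the solution to $U'=a(t,\alpha t)U$, $U(0)=I$, stays in $\Sigma$ and has the following property: for every $g\in\Sigma$ there are $t_j\geq0$ with
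$$(t_j,\alpha t_j)\to0\text{ in }\T^2,\qquad U(t_j)\to g.$$
\end{lemma}
\proof
For $\alpha\in\R$ and a smooth map $G:\T^2\to\Sigma$ with $G(0)=I$, set $a_{\alpha,G}=(\partial_1G+\alpha\partial_2G)G^{-1}$. The corresponding solution is $U(t)=G(t,\alpha t)$. Let $\mathcal A$ be the closure of the set of pairs $(\alpha,a_{\alpha,G})$ in $\R\times C^\infty(\T^2,\mathfrak g)$. It is a Baire space, and $U$ stays in $\Sigma$ for each of its elements.

For $g\in\Sigma$ and $\epsilon>0$, let $O(g,\epsilon)$ be the open set of elements of $\mathcal A$ such that, for some $t\geq0$, $((t,\alpha t),U(t))$ is at distance less than $\epsilon$ from $(0,g)$. We claim that its elements with irrational $\alpha$ are dense in $\mathcal A$. Given $(\alpha,G)$, take a fraction $p/q$ close to $\alpha$ with $q$ large, and a smooth path $\gamma:[0,1]\to\Sigma$ from $I$ to $g$. Set
$$\widetilde G(\theta)=G(\theta)\,\gamma\bigl(\sin^2\pi(q\theta_2-p\theta_1)\bigr).$$
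The second factor is constant in the direction $(1,p/q)$, so $a_{p/q,\widetilde G}=a_{p/q,G}$. Hence $(\alpha',a_{\alpha',\widetilde G})$ is close to $(\alpha,a_{\alpha,G})$ for every irrational $\alpha'$ close enough to $p/q$. This pair belongs to $O(g,\epsilon)$, because $\widetilde G(0,\frac1{2q})=G(0,\frac1{2q})g$ is close to $g$ and the half-line $(t,\alpha't)_{t\geq0}$ is dense in $\T^2$. The claim follows.

It remains to intersect the dense open sets $\{\alpha\neq r\}$, for $r$ rational, and $O(g,1/n)$, for $g$ in a countable dense subset of $\Sigma$.
\finproof

Let matrices act by homographies. Then $z(t)=U(t)z$ solves $z'=F^0(0\cdot t,z)$, where $F^0=a_{12}+(a_{11}-a_{22})z-a_{21}z^2$. In both examples below, $\Sigma$ maps a compact convex set $D$ into itself. With $\pi_D$ the nearest point projection on $D$ and $b>\sup|a_{11}|$, we set
\begin{equation}\label{eq:F}
F(\theta,z)=F^0(\theta,\pi_Dz)-b\,(z-\pi_Dz).
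\end{equation}
This function is smooth in $\theta$ and Lipschitz in $z$, and $F(\theta,z)+bz$ is bounded. So Lemma~\ref{lem:embed} yields a dissipative quasi-periodic drift. If a solution $X$ is almost automorphic in one-dimensional distributions, then $(\theta,\law z(0))$ is an almost automorphic point of the flow induced by $F$ on $\T^2\times\laws(E)$. The same holds for almost periodicity.

\begin{example}\label{ex:one}{\bf(One direction: no almost periodic solution)}
Assume that $\dim V\geq1$. Let $\G$ be the group of maps $z\mapsto sz+c$ of $\R$ with $s>0$, written as matrices with second row $(0,1)$. Let $D=[0,1]$, and let $\Sigma$ be the convex set of those maps which send $D$ into $D$. Write $U(t)z=s(t)z+c(t)$.

For $\theta=0$, the function $c(t)\in D$ solves $z'=F(0\cdot t,z)$. Any other solution satisfies
$$(z-c)'=a_{11}(z-c)-(a_{11}+b)(z-\pi_Dz).$$
Since $(z-\pi_Dz)(z-c)\geq0$, we get $|z(t)-c(t)|\leq s(t)|z(0)|$ for $t\geq0$. By Lemma~\ref{lem:baire}, for $k=0$ and for $k=1$ there are $t_j\geq0$ such that $0\cdot t_j\to0$, $s(t_j)\to0$ and $c(t_j)\to k$. Then $(0,\nu)\cdot t_j\to(0,\delta_k)$ for \emph{every} $\nu\in\laws(\R)$.

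Thus the two points $(0,\delta_0)$ and $(0,\delta_1)$ lie in the orbit closure of $(0,\nu)$ and are proximal to it. By Veech's theorem, $(0,\nu)$ is not almost automorphic. So, for $\theta=0$, no solution is almost automorphic in one-dimensional distributions. Moreover, for every $\theta$, no solution is almost periodic in one-dimensional distributions, since its orbit closure would contain an almost periodic point over $0$.
\end{example}

\begin{example}\label{ex:two}{\bf(Two directions: no almost automorphic solution)}
Assume that $\dim V\geq2$. Let $\G=\Sigma=SU(1,1)$ and let $D$ be the closed unit disc. The field $F^0$ is tangent to $\partial D$, so the distance from $z(t)$ to $D$ is multiplied by $e^{-bt}$ in time $t$.

Suppose that $\T^2\times\laws(\C)$ has an almost automorphic point, and let $\M$ be its orbit closure. As $\M$ is minimal, it consists of laws carried by $D$, and it contains a point $(0,\nu)$. By Lemma~\ref{lem:baire}, it contains $(0,g_\sharp\nu)$ for all $g\in\G$. Given $z\in\partial D$, take a hyperbolic $g$ whose attracting point is $z$ and whose repelling point is not an atom of $\nu$. Then $g^n_\sharp\nu\to\delta_z$. So $\M$ contains $(0,\delta_z)$ for all $z\in\partial D$, and therefore
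$$\M=\{(\theta,\delta_z)\tq\theta\in\T^2,\ z\in\partial D\}.$$
The powers of a suitable hyperbolic element also show that any two points $(0,\delta_z)$ and $(0,\delta_{z'})$ are proximal. Hence the map onto the maximal equicontinuous factor is constant on the circle over $0$. It is then constant on the circle over each $0\cdot t$ and, by continuity, on the circle over every $\theta$. This contradicts Veech's theorem. So, for every $\theta$, no solution is almost automorphic in one-dimensional distributions.
\end{example}

\subsection{Noncompact semigroups}

\begin{lemma}\label{lem:modes}
If $S(t)$ is not compact for some $t>0$, there exist $\Pi$, $K$ and $(\omega_n)$ as in Lemma~\ref{lem:embed}, with $E=\ell^2(\N,\C)$.
\end{lemma}
\proof
Subtracting a constant from $A$ only changes $K$, so we may assume that $S$ is exponentially stable. Set $M=\sup_t\|S(t)\|$. In the complexification of $H$, we first find $\varphi_n\in\Dom A^*$ and $\omega_n\in\R$ such that
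\begin{equation}\label{eq:modes}
\varphi_n\rightharpoonup0,\qquad\psi_n:=(A^*-i\omega_n)\varphi_n\rightharpoonup0,\qquad\liminf_{n}\min_{s\in\R}|\re(e^{is}\varphi_n)|>0 .
\end{equation}
An exponentially stable semigroup on a Hilbert space is compact for $t>0$ if, and only if, the resolvent of its generator is compact and tends to $0$ in norm along the imaginary axis \cite[Theorems II.4.20 and II.4.29]{EN}. Applying this to $S^*$ leaves two cases.

Suppose that $(A^*)^{-1}$ is not compact. There are real vectors $v_n\rightharpoonup0$ such that the vectors $w_n=(A^*)^{-1}v_n\rightharpoonup0$ stay away from $0$. After extraction, $\ip{w_{2n}}{w_{2n+1}}\to0$. Take $\varphi_n=w_{2n}+iw_{2n+1}$ and $\omega_n=0$.

Otherwise there are $|\omega_n|\to\infty$ and unit vectors $v_n$ such that $R_nv_n$ stays away from $0$, where $R_n=(A^*-i\omega_n)^{-1}$. We may assume that $v_n\rightharpoonup v$. By the Riemann--Lebesgue lemma, $R_n$ and $R_n^*$ tend strongly to $0$. So $\varphi_n=R_n(v_n-v)$ satisfies the first two conditions in \eqref{eq:modes}, and $\liminf|\varphi_n|>0$. Moreover $|S^*(t)\varphi_n-e^{i\omega_nt}\varphi_n|\leq Mt|\psi_n|$. Using this for $0\leq t\leq2\pi/|\omega_n|$ gives
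$$|\varphi_n|/\sqrt2\leq\max_s|\re(e^{is}\varphi_n)|\leq M\min_s|\re(e^{is}\varphi_n)|+o(1),$$
which is the third condition.

Set $\Pi_nx=\ip x{\re\varphi_n}+i\ip x{\im\varphi_n}$, and define $K_n$ in the same way from $\psi_n$. Then \eqref{eq:intertwine} holds. By weak convergence we can extract a subsequence so that, for $n<k$, the scalar products between the real or imaginary parts of $\varphi_n$ and of $\varphi_k$ are at most $\epsilon4^{-k}$ in absolute value, and likewise for $(\psi_n)$. Both Gram matrices are then bounded. For small $\epsilon$, the first one is also bounded below, by \eqref{eq:modes}. Hence $\Pi$ and $K$ are bounded and $\Pi$ is onto.
\finproof

\begin{example}\label{ex:infinite}{\bf(Bounded solutions, none of them tight)}
Assume that $S(t)$ is not compact for some $t>0$ and that $\dim V\leq1$. Take $\Pi$ from Lemma~\ref{lem:modes}. Let $\chi:[0,\infty)\to[0,2]$ be Lipschitz, equal to $2$ on $[0,1/2]$ and to $0$ on $[1,\infty)$. Set
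$$\tau_n(z)=\Bigl(\sum_{k\geq n}|z_k|^2\Bigr)^{1/2},\qquad F_n(z)=\bigl(\chi(\tau_n(z))-1\bigr)z_n .$$
Each $\tau_n$ is $1$-Lipschitz, and the sum of $|z_n|^2$ over the indices with $\tau_n(z)\leq1$ is at most $1$. It follows that $F$ is Lipschitz on $\ell^2$ and that $|F(z)+z|\leq2$. By variation of constants in \eqref{eq:factor}, there is a Gaussian process $\zeta$, bounded in quadratic mean, such that
\begin{equation}\label{eq:zbound}
|z(t)|\leq|z(0)|+2+|\zeta(t)|,\qquad|z_n(t)|\leq|z_n(0)|+2+|\zeta(t)| .
\end{equation}
So Lemma~\ref{lem:embed} gives an autonomous dissipative drift.

Suppose that the laws of some solution are tight on $[0,\infty)$. Then there is an $n$ such that $\prob(\tau_n(z(t))>1/2)\leq1/16$ for all $t\geq0$. The two vectors which define $\Pi_n$ are linearly independent, so they are not both in $V$. Hence the covariance matrix of $\Pi_nW(1)$ has trace $\sigma^2>0$. Put $u=|z_n|^2$ and $c=\chi(\tau_n(z))-1\in[-1,1]$. By It\^o's formula, $\log(u+2\sigma^2)$ is the sum of a martingale and of a term with derivative at least
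$$\frac{2cu+\sigma^2}{u+2\sigma^2}-\frac{2\sigma^2u}{(u+2\sigma^2)^2}\geq\frac{(2c-1)u+\sigma^2}{u+2\sigma^2}\geq\frac12-2(1-c).$$
The right-hand side has expectation at least $1/4$. So the expected increment of $\log(u+2\sigma^2)$ over $[0,t]$ is at least $t/4$. But it is bounded above by \eqref{eq:zbound}, because $\log(u+2\sigma^2)$ is an increasing Lipschitz function of $|z_n|$. Thus no solution has tight laws. In particular, none is almost automorphic in one-dimensional distributions.
\end{example}

\begin{remark}\label{rem:pseudo}
Pseudo almost automorphy fails as well in Examples~\ref{ex:two} and~\ref{ex:infinite}. Let $\mathfrak d$ be the bounded Lipschitz distance. Suppose that $\mathfrak d(\law X(t),\nu_t)$ has mean value $0$ for some almost automorphic function $t\mapsto\nu_t$. For fixed $s\geq0$, the function $t\mapsto\mathfrak d(\nu_tP_s^{\theta\cdot t},\nu_{t+s})$ is almost automorphic. It has mean value $0$, because the semiflow is continuous and $(\nu_t)$ has relatively compact range. So it vanishes, by uniqueness of the pseudo almost automorphic decomposition \cite[Theorem 4.7]{BCE}. Then $(\nu_t)$ is the family of marginals of a solution, which we have excluded.
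\end{remark}

\section{Almost automorphic solutions when the noise misses at most one direction}\label{sec:SDE}

When $\kappa=1$, let $\ee$ be a unit vector of $V$. We say that \eqref{eq:SDE} has an \emph{invariant hyperplane} if there are $\theta\in\Theta$ and $\gamma\in C^1([0,\infty),\R)$ such that
$$\ip x{A^*\ee}+\ip{f(\theta\cdot t,x)}\ee=\gamma'(t)\quad\text{whenever }t\geq0\text{ and }\ip x\ee=\gamma(t).$$

\begin{theorem}\label{theo:minimal}{\bf(Minimal sets of laws are almost one-to-one)}
Assume {\rm(i)--(iii)} and $\kappa\leq1$. Let $\M\subset\Theta\times\laws(H)$ be a minimal set. There is a residual set $\Theta_0\subset\Theta$ such that $\M_{\theta\cdot t}$ is a single point for all $\theta\in\Theta_0$ and $t\in\R$. One can take $\Theta_0=\Theta$ if $\kappa=0$, or if $\kappa=1$ and there is no invariant hyperplane.
\end{theorem}

The proof occupies the next four subsections, in which $\kappa\leq1$. If $\kappa=0$, we set $\ee=0$. We call $\ip x\ee$ the \emph{height} of $x$, and we write $H_0=\ee^\perp$.

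We move the bounded operator $x\mapsto\ip x{A^*\ee}\ee$ from $A$ to $f$. This changes neither the solutions nor $V$, and a bounded perturbation preserves the compactness of the semigroup \cite[Chapter 3, Proposition 1.4]{Pazy}. So we may assume that
$$A^*\ee=0,\qquad S^*(t)\ee=\ee,\qquad B\ee=0 .$$
The height $y(t)$ of any solution then satisfies $y'(t)=\ip{f(\theta\cdot t,X(t))}\ee$.

\subsection{Reachable heights}
For a control $w\in L^2_{\rm loc}([0,\infty),H_0)$, let $y^w(t;\theta,y)$ be the solution to
$$y'=\ip{f(\theta\cdot t,y\ee+w(t))}\ee$$
starting from $y$. It is continuous in $(\theta,y,w)$, and it is strictly increasing and $e^{Lt}$-Lipschitz in $y$. The set $R_t(\theta,y)$ of its values, as $w$ varies, is an interval. The height of a solution to \eqref{eq:SDE} which starts at height $y$ lies in $R_t(\theta,y)$ at time $t$. We write
$$y\preceq_\theta y'\quad\text{if}\quad\sup R_t(\theta,y)\leq\inf R_t(\theta,y')\text{ for all }t\geq0 .$$
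This relation is closed in $(\theta,y,y')$ and implies $y\leq y'$. It persists when $y$ decreases or $y'$ increases. By concatenation of controls and closedness,
\begin{equation}\label{eq:order}
y\preceq_\theta y'\quad\Longrightarrow\quad\sup R_t(\theta,y)\preceq_{\theta\cdot t}\inf R_t(\theta,y').
\end{equation}

We say that $y$ is \emph{rigid at $\theta$} if $y\preceq_\theta y$. Then $R_t(\theta,y)$ is a single point $\gamma_t(\theta,y)$, which is rigid at $\theta\cdot t$. Solutions which start below, at or above height $y$ remain respectively below, at or above height $\gamma_t(\theta,y)$. We denote by $\Rig$ the closed set of $(\theta,x)\in\Theta\times H$ such that the height of $x$ is rigid at $\theta$. If $\kappa=0$, then $\Rig=\Theta\times H$. If $\kappa=1$, constant controls show that a rigid height gives an invariant hyperplane.

\begin{lemma}\label{lem:control}
Let $T>0$.
\begin{enumerate}[\rm(a)]
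\item The pairs $(\Lambda u,\Lambda u(T))$ form a dense subspace of $L^2(0,T;H_0)\times H_0$.
\item If $x$ has height $y$, every point with height in $R_T(\theta,y)$ belongs to $\supp P_T^\theta(x,\cdot)$.
\item Let $x,x'$ have heights $y,y'$. Assume that $y=y'$, or that neither $y\preceq_\theta y'$ nor $y'\preceq_\theta y$. Then $P_k^\theta\bigl(x,\supp P_k^\theta(x',\cdot)\bigr)>0$ for some integer $k\geq1$.
\end{enumerate}
\end{lemma}
\proof
(a) Clearly $\Lambda u$ takes its values in $H_0$. Let $(w,\varphi)\in L^2(0,T;H_0)\times H_0$ be orthogonal to all these pairs. The continuous function
$$p(s)=S^*(T-s)\varphi+\int_s^TS^*(t-s)w(t)\,dt$$
then satisfies $Bp=0$. As $p$ is a mild solution, for $a<b$ we have $\int_a^bp\in\Dom A^*$ and
$$A^*\int_a^bp(s)\,ds=p(a)-p(b)-\int_a^bw(s)\,ds .$$
So $\int_a^bp\in V=\R\ee$. Hence $p$ takes its values in $V$ and the left-hand side vanishes. It follows that $\varphi=p(T)$ and $\int_a^bw$ lie in $V\cap H_0=\{0\}$.

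(b) Let $x_1$ have height $y^w(T;\theta,y)$. Set $\widehat x(t)=y^w(t;\theta,y)\ee+w(t)$ and
$$D(t)=S(t)x+\int_0^tS(t-s)f(\theta\cdot s,\widehat x(s))\,ds .$$
The height of $D(t)$ is $y^w(t;\theta,y)$. By (a), there are $u_n$ such that $\Lambda u_n\to\widehat x-D$ in $L^2$ and $\Lambda u_n(T)\to x_1-D(T)$. By Gronwall's lemma, $\Phi(\theta,x,\Lambda u_n)\to\widehat x$ in $L^1$, and then $\Phi(\theta,x,\Lambda u_n)(T)\to x_1$. We conclude by (G1) and the continuity of $\Phi$.

(c) If $y=y'$, the probability equals $1$ by (b). Otherwise let $y_1<y_2$ be the two heights. There are $t,w,w'$ such that $y^{w'}(t;\theta,y_2)<y^w(t;\theta,y_1)$. Continuing both controls by $0$, we may assume that $t$ is an integer $k\geq1$. By monotonicity in the initial value, the open interval between these two numbers lies in both $R_k(\theta,y_1)$ and $R_k(\theta,y_2)$. By (b), the two supports contain a common nonempty open set.
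\finproof

\subsection{Quantiles on a minimal set}
For $m=(\theta,\mu)$ and $0<p<1$, the $p$-quantiles of the height form the interval
$$I_m(p)=[q^-_m(p),q_m(p)]=\bigl\{y\tq\mu(\ip\cdot\ee\leq y)\geq p\text{ and }\mu(\ip\cdot\ee\geq y)\geq1-p\bigr\}.$$
The set of $(m,p,y)$ with $y\in I_m(p)$ is closed, and $y$ stays bounded when $(m,p)$ ranges over a compact set. In particular $q_m(p)$ is upper semicontinuous in $m$. The function $q_m$ is nondecreasing and right continuous, and it maps Lebesgue measure to the law of the height. The interval $I_m(p)$ is a single point for all but countably many $p$.

\begin{lemma}\label{lem:quantile}
Let $\kappa=1$ and let $\M$ be a minimal set. There are a Borel set $\Gamma\subset(0,1)$ and a residual set $\Theta_1\subset\Theta$ with the following properties.
\begin{enumerate}[\rm(a)]
\item For every $\theta$, every $m\in\M_\theta$ and almost every $p$, the height $q_m(p)$ is rigid at $\theta$ if, and only if, $p\in\Gamma$.
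\item For every $\epsilon>0$, there is a compact set $\K\subset\Theta\times H$, disjoint from $\Rig$, such that $\mu\{x\tq(\theta,x)\in\Rig\cup\K\}\geq1-\epsilon$ for all $(\theta,\mu)\in\M$.
\item For every $\theta$ and all $m,m'\in\M_\theta$, the relation $q_m(p)\preceq_\theta q_{m'}(p)$ fails for almost every $p\notin\Gamma$.
\item For every $\theta\in\Theta_1$ and all $m,m'\in\M_\theta$, we have $q_m=q_{m'}$ almost everywhere on $\Gamma$.
\end{enumerate}
If $\Rig$ is empty, one can take $\Gamma=\emptyset$ and $\Theta_1=\Theta$.
\end{lemma}
When $\kappa=0$, these properties hold trivially for every compact set $\M$, with $\Gamma=(0,1)$, $\K=\emptyset$ and $\Theta_1=\Theta$.
\medskip

\proof
For fixed $p$, the set of $m\in\M$ such that $I_m(p)$ contains a rigid height is closed and forward invariant. So it is empty or equal to $\M$. Let $\Gamma$ be the set of $p$ for which it equals $\M$. This set is closed in $(0,1)$, and (a) follows at once.

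\step{First}
We prove (b). Choose a compact set $K\subset H$ with $\mu(K)\geq1-\epsilon/2$ on $\M$, and a compact set $P\subset(0,1)\setminus\Gamma$ such that $P\cup\Gamma$ has measure at least $1-\epsilon/2$. Let $\K$ be the set of $(\theta,x)\in\Theta\times K$ such that $\ip x\ee\in I_m(p)$ for some $m\in\M_\theta$ and some $p\in P$. It is compact, disjoint from $\Rig$, and has the required mass.

\step{Second}
We prove (c). Let $m,m'\in\M_\theta$. It is enough to show that
$$E=\{p\notin\Gamma\tq q^-_m(p)\preceq_\theta q_{m'}(p)\}$$
is countable. For $n,n'$ in a common fibre $\M_\vartheta$, write $n\prec n'$ if $q^-_n(p)\preceq_\vartheta q_{n'}(p)$ for all $p\in E$. This relation is closed. It is forward invariant by \eqref{eq:order}, because
$$q^-_{n\cdot t}(p)\leq\sup R_t(\vartheta,q^-_n(p)),\qquad q_{n'\cdot t}(p)\geq\inf R_t(\vartheta,q_{n'}(p)).$$
The set of $n\in\M$ such that $n\prec n'$ for some $n'$ is thus closed and forward invariant. It contains $m$, so it equals $\M$. Hence there is an infinite chain $n_1\prec n_2\prec\cdots$ in $\M_\theta$.

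If $E$ were uncountable, we could choose $p\in E$ such that every $I_{n_j}(p)$ is a single point $y_j$. Then $y_j\preceq_\theta y_{j+1}$, so $(y_j)$ is nondecreasing, and it is bounded. Its limit $y$ satisfies $y\preceq_\theta y$. It belongs to $I_n(p)$ for any cluster point $n$ of $(n_j)$. So $p\in\Gamma$, a contradiction.

\step{Third}
We prove (d). Let $\Gamma'$ be the set of points of $\Gamma$ which are limits of strictly decreasing sequences in $\Gamma$. Then $\Gamma\setminus\Gamma'$ is countable. Fix $p\in\Gamma'$. For every $m\in\M_\theta$, right continuity shows that $q_m(p)$ is a limit of rigid heights, so it is rigid. We claim that
\begin{equation}\label{eq:transport}
q_{m\cdot t}(p)=\gamma_t(\theta,q_m(p)),\qquad t\geq0 .
\end{equation}
Call $\gamma$ the right-hand side. At time $t$, the heights at least equal to $\gamma$ have mass at least $1-p$, so $q_{m\cdot t}(p)\geq\gamma$. For $\eta>0$, the initial heights smaller than $q_m(p)+\eta$ have mass greater than $p$, and they lead to heights smaller than $\gamma+e^{Lt}\eta$. So $q_{m\cdot t}(p)<\gamma+e^{Lt}\eta$, and \eqref{eq:transport} follows.

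The function $G_p(\theta)=\max\{q_m(p)\tq m\in\M_\theta\}$ is upper semicontinuous, so its continuity points are residual. Let $\theta$ be one of them, and let $m^*\in\M_\theta$ attain the maximum. By \eqref{eq:transport}, the monotonicity of $\gamma_t$ and the equality $\M_{\theta\cdot t}=\M_\theta\cdot t$, the point $m^*\cdot t$ attains the maximum over $\theta\cdot t$. Any $m\in\M_\theta$ is the limit of a sequence $m^*\cdot t_j$, whence
$$q_m(p)\geq\limsup_jq_{m^*\cdot t_j}(p)=\lim_jG_p(\theta\cdot t_j)=G_p(\theta).$$
So $q_m(p)$ is constant on $\M_\theta$.

Let $D$ be a countable dense subset of $\Gamma'$, and let $\Theta_1$ be the set of common continuity points of the $G_p$, $p\in D$. All but countably many points of $\Gamma$ are decreasing limits of points of $D$. Thus (d) follows from right continuity.
\finproof

\subsection{Contraction of nearby solutions}
We say that $x'$ is \emph{admissible for $(\theta,x)$} if $(\theta,x)\notin\Rig$, or if $x$ and $x'$ have the same height. For $0<\beta<1$ and $\rho_0>0$, set $d(r)=\min\{1,(r/\rho_0)^\beta\}$. Then $d(|x-x'|)$ is a complete metric on $H$, and we denote by $\mathcal W_d$ the associated Kantorovich distance on $\laws(H)$.

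\begin{lemma}\label{lem:contraction}
Let $\K\subset\Theta\times H$ be compact and disjoint from $\Rig$. There are an integer $T\geq1$, $\lambda>1$ and $\beta\in(0,1)$ such that the following holds for every small enough $\rho_0$. With $r=|x-x'|$, we have, for all $\theta,x,x'$,
\begin{equation}\label{eq:expand}
\mathcal W_d\bigl(P_T^\theta(x,\cdot),P_T^\theta(x',\cdot)\bigr)\leq\lambda\,d(r).
\end{equation}
If $(\theta,x)\in\Rig\cup\K$, if $x'$ is admissible for $(\theta,x)$ and if $r<\rho_0$, then
\begin{equation}\label{eq:contract}
\mathcal W_d\bigl(P_T^\theta(x,\cdot),P_T^\theta(x',\cdot)\bigr)\leq\lambda^{-1}d(r).
\end{equation}
\end{lemma}
\proof
We take $T=T_0+1$. Up to time $T_0$ we make the heights equal with a probability bounded from below. In the last unit of time we correct the other coordinates.

\step{First}
We find a direction of the noise which moves the height. The property that $R_t(\theta,y)$ has positive length is open in $(\theta,y)$ and persists when $t$ increases. So it holds on all of $\K$ for some integer $t=T_0\geq1$. Let $Y(\theta,x,z)$ be the height of $\Phi(\theta,x,z)(T_0)$.

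Let $(\theta,x)\in\K$. By Lemma~\ref{lem:control}(b) and (G1), there is a $u_1$ with $Y(\theta,x,\Lambda u_1)\neq Y(\theta,x,0)$. Since $W_A$ is close to $0$ with positive probability, we have $Y(\theta,x,W_A+\Lambda u_1)\neq Y(\theta,x,W_A)$ with positive probability. Set $u=u_1/\|u_1\|$, write $W_A=Z+\xi\Lambda u$ as in (G3), and define the random function
$$\psi_x(s)=Y(\theta,x,Z+s\Lambda u),\qquad s\in\R .$$
It is nonconstant with positive probability. So, for some $b\geq1$,
\begin{equation}\label{eq:osc}
\prob\bigl(\osc_{[-b,b]}\psi_x>1/b\bigr)>1/b .
\end{equation}
For fixed $u$ and $b$, this condition is open in $(\theta,x)$ by Fatou's lemma, and it gets weaker when $b$ increases. Hence a single $b$ serves for all $(\theta,x)\in\K$, with a unit vector $u$ depending on $(\theta,x)$. By \eqref{eq:gronwall}, there is a deterministic constant $\ell$, independent of $\theta,x,x',u$, such that $\psi_x$ and $\psi_{x'}$ are $\ell$-Lipschitz and $|\psi_x-\psi_{x'}|\leq\ell r$.

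\step{Second}
We couple the heights. Let $(\theta,x)\in\K$, and fix a value of $Z$ for which the event in \eqref{eq:osc} occurs. Set $\sigma=1/(8b^2)$ and $h=4\ell r/\sigma$, where $r>0$ is so small that $h\leq1$. Cut $\R$ into intervals of length $h$. At most $4b/h$ of them meet $[-b,b]$. Call one of these \emph{active} if the oscillation of $\psi_x$ on it is at least $\sigma h$. The inactive ones contribute at most $1/(2b)$ to the oscillation on $[-b,b]$. So there are at least $1/(2b\ell h)$ active intervals.

Let $J$ be active. The intervals $\psi_x(J)$ and $\psi_{x'}(J)$ have a common part $J'$ of length at least $\sigma h-2\ell r=\sigma h/2$. Let $\mathfrak n_J$ be the restriction to $J$ of the standard normal law, and let $n_0$ be the minimum of the normal density on $[-b-1,b+1]$. An $\ell$-Lipschitz map multiplies Lebesgue measure by at most $\ell$. So the images of $\mathfrak n_J$ under $\psi_x$ and $\psi_{x'}$ both dominate $n_0/\ell$ times Lebesgue measure on $J'$. By disintegration, there is a coupling of $\mathfrak n_J$ with itself which gives mass at least $n_0\sigma h/(2\ell)$ to $\{(s,s')\tq\psi_x(s)=\psi_{x'}(s')\}$.

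Use these couplings on the active intervals and the diagonal coupling elsewhere. We obtain standard normal variables $\xi,\xi'$ such that $|\xi-\xi'|\leq h$, and such that $\psi_x(\xi)=\psi_{x'}(\xi')$ with probability at least $n_0\sigma/(4b\ell^2)$. For the other values of $Z$, take $\xi'=\xi$.

Set $X=\Phi(\theta,x,Z+\xi\Lambda u)$ and $X'=\Phi(\theta,x',Z+\xi'\Lambda u)$. By \eqref{eq:gronwall}, $\sup|X'-X|$ is at most a constant times $r$. Lemma~\ref{lem:compact} then gives a compact set $\Cpt\subset H$, and the above gives $c\in(0,1)$, both independent of $\theta,x,x'$, such that
\begin{equation}\label{eq:coupling}
\begin{gathered}
X'(T_0)-X(T_0)\in r\Cpt\quad\text{always,}\\
X'(T_0)-X(T_0)\in r(\Cpt\cap H_0)\quad\text{with probability at least }c .
\end{gathered}
\end{equation}
We only use this coupling to bound a difference of expectations for each fixed $Z$, so its measurability in $Z$ is irrelevant. If $(\theta,x)\in\Rig$ and $x'$ is admissible, we use the same noise for both solutions. The heights then remain equal, and \eqref{eq:coupling} holds again.

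\step{Third}
We correct the other coordinates. Let $\eta>0$. Since $S(t)H_0\subset H_0$, Lemma~\ref{lem:control}(a) and a finite covering of $\Cpt\cap H_0$ give a constant $K_\eta$ with the following property. For each $v\in\Cpt\cap H_0$, there is a $u_v$ with $\|u_v\|\leq K_\eta$ such that $\widetilde v=S(\cdot)v+\Lambda u_v$ satisfies
$$|\widetilde v(1)|+C_1\int_0^1|\widetilde v(s)|\,ds\leq\eta .$$
By \eqref{eq:gronwall}, for all $\vartheta\in\Theta$ and $z\in H$,
$$\bigl|\Phi(\vartheta,z+rv,W_A+r\Lambda u_v)(1)-\Phi(\vartheta,z,W_A)(1)\bigr|\leq\eta r .$$
Let $g:H\to[0,1]$ be $1$-Lipschitz for the metric $d$. By (G2),
$$|P_1^\vartheta g(z+rv)-P_1^\vartheta g(z)|\leq d(\eta r)+K_\eta r,\qquad v\in\Cpt\cap H_0 .$$
For an arbitrary $v\in\Cpt$, the left-hand side is at most $d(Cr)$, where $C>1$ does not depend on $\eta$, $\beta$ or $\rho_0$. We enlarge $C$ so that $x\mapsto\Phi(\theta,x,z)(T)$ is $C$-Lipschitz. Then \eqref{eq:expand} holds with $\lambda=C^\beta$. In the situation of \eqref{eq:contract}, \eqref{eq:coupling} gives
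\begin{align*}
|P_T^\theta g(x')-P_T^\theta g(x)|&\leq(1-c)\,d(Cr)+d(\eta r)+K_\eta r\\
&\leq\bigl((1-c)C^\beta+\eta^\beta+K_\eta\rho_0\bigr)\,d(r).
\end{align*}
Choose first $\beta$ such that $(1-c)C^\beta<C^{-\beta}$, then $\eta$, then $\rho_0$, so that the last bracket is at most $C^{-\beta}$. Kantorovich--Rubinstein duality yields \eqref{eq:contract}.
\finproof

\subsection{A uniqueness criterion for entire orbits}
In this subsection, $\M\subset\Theta\times\laws(H)$ is a compact set which satisfies (a), (b) and (c) of Lemma~\ref{lem:quantile} for some Borel set $\Gamma$.

\begin{proposition}\label{prop:unique}
Let $m_t=(\theta\cdot t,\mu_t)$ and $m'_t=(\theta\cdot t,\mu'_t)$ be entire orbits in $\M$. Assume that $q_{m_s}=q_{m'_s}$ almost everywhere on $\Gamma$, for every integer $s<0$. Then $\mu_0=\mu'_0$.
\end{proposition}

Let $X$ be a solution with marginals $\mu_t$. By (a), the probability that $(\theta\cdot t,X(t))\in\Rig$ is the Lebesgue measure of $\Gamma$, for every $t$. As solutions cannot leave $\Rig$, we have, for $s\leq t$,
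\begin{equation}\label{eq:noentry}
(\theta\cdot s,X(s))\in\Rig\iff(\theta\cdot t,X(t))\in\Rig\qquad\text{almost surely.}
\end{equation}
Fix a $1$-Lipschitz function $g:H\to[0,1]$. For integers $s\leq0$, set $h_s=P_{-s}^{\theta\cdot s}g$ and
$$o_s(x,\rho)=\sup\bigl\{|h_s(x')-h_s(x)|\tq|x'-x|<\rho,\ x'\text{ admissible for }(\theta\cdot s,x)\bigr\}.$$
We have no Lyapunov function, and thus no bound on the time needed to return to $\K$. We can still prove equicontinuity on average.

\begin{lemma}\label{lem:average}
As $\rho\to0$,
$$\omega(\rho):=\sup_{n\geq1}\frac1n\sum_{s=-n}^{-1}\int o_s(x,\rho)\,d\mu_s(x)\longrightarrow0 .$$
\end{lemma}
\proof
Let $\epsilon>0$. Take $\K$ from (b), and $T,\lambda,d$ from Lemma~\ref{lem:contraction}. By \eqref{eq:gronwall}, we can take $\rho_0$ so small that $h_s$ is $1$-Lipschitz for $d$ when $-T<s\leq0$. Call a time $t$ \emph{bad} if $(\theta\cdot t,X(t))\notin\Rig\cup\K$. Each time is bad with probability at most $\epsilon$.

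For an integer $s<0$, set $J=\lfloor|s|/T\rfloor$ and $s_j=s+jT$. Let $b_j$ be the number of bad times among $s_0,\dots,s_{j-1}$, and let $E_s$ be the event that $b_j\leq j/2$ for all $j\leq J$. In each residue class modulo $T$, take the first $s\geq-n$ for which $E_s$ fails, remove a progression $s_0,\dots,s_{j-1}$ with $b_j>j/2$, and repeat with the later times. This covers all $s\in[-n,-1]$ for which $E_s$ fails by disjoint subsets of $[-n,-1]$, in each of which more than half of the times are bad. Hence
\begin{equation}\label{eq:maximal}
\sum_{s=-n}^{-1}\prob(E_s^c)\leq2\epsilon n .
\end{equation}

Fix $s$, a point $x$, and a point $x'$ admissible for $(\theta\cdot s,x)$. Let $(X_j,X'_j)_{j\leq J}$ be the Markov chain which starts from $(x,x')$ and whose transitions are $\mathcal W_d$-optimal couplings of the kernels $P_T^{\theta\cdot s_j}$. These can be chosen measurably \cite[Corollary 5.22]{Villani}. The chain $(X_j)$ has the law of $(X(s_j))$ given $X(s)=x$, and we define $b_j$ and $E_s$ from it.

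For $x$ outside a $\mu_s$-null set which does not depend on $x'$, the point $X'_j$ is almost surely admissible for $(\theta\cdot s_j,X_j)$. This follows from \eqref{eq:noentry} if $(\theta\cdot s,x)\notin\Rig$, and from rigidity otherwise.

Set $d_j=d(|X_j-X'_j|)$. Let $\tau$ be the first $j$ such that $d_j=1$, or $\tau=J$ if there is none. By Lemma~\ref{lem:contraction}, the process $\lambda^{j-2b_j}d_j$, stopped at $\tau$, is a supermartingale. Therefore $\expect(\mathbf 1_{E_s}d_\tau)\leq d_0$. Whether $\tau<J$ or $\tau=J$, we have $|h_{s_J}(X_J)-h_{s_J}(X'_J)|\leq d_\tau$. So
$$|h_s(x)-h_s(x')|\leq d(|x-x'|)+\prob(E_s^c\mid X(s)=x).$$
With \eqref{eq:maximal}, this gives $\omega(\rho)\leq d(\rho)+2\epsilon$.
\finproof

\proofof{Proposition \ref{prop:unique}}
\step{First}
We couple the two laws by their quantiles at a remote random time. Let $\sigma_n$ be uniform on $\{-n,\dots,-1\}$, and let $U$ be uniform on $(0,1)$ and independent of $\sigma_n$. By disintegration with respect to the height, we construct $\xi_n,\xi'_n$ which, given $\sigma_n=s$, have laws $\mu_s,\mu'_s$ and heights $q_{m_s}(U),q_{m'_s}(U)$. Set $\Delta_n=|h_{\sigma_n}(\xi_n)-h_{\sigma_n}(\xi'_n)|$. Then
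\begin{equation}\label{eq:Delta}
\Bigl|\int g\,d\mu_0-\int g\,d\mu'_0\Bigr|\leq\expect\Delta_n .
\end{equation}
The vectors $(m_{\sigma_n},m'_{\sigma_n},U,\xi_n,\xi'_n,\Delta_n)$ are tight. Let $(m,m',U,\xi,\xi',\Delta)$ be their limit in law along a subsequence. The points $m$ and $m'$ lie over a common random point $\vartheta$, and $U$ is independent of them.

As the quantile intervals have a closed graph, $\xi$ and $\xi'$ have heights $q_m(U)$ and $q_{m'}(U)$ almost surely. Narrow convergence implies almost everywhere convergence of quantiles, so $\int_\Gamma\min\{1,|q_m-q_{m'}|\}\,dp$ is a continuous function of $(m,m')$. It therefore vanishes in the limit. Thus, almost surely, the two heights are equal if $U\in\Gamma$, and by (c) they are not comparable for $\preceq_\vartheta$ if $U\notin\Gamma$. Lemma~\ref{lem:control}(c) shows that, almost surely,
\begin{equation}\label{eq:linked}
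P_k^\vartheta\bigl(\xi,\supp P_k^\vartheta(\xi',\cdot)\bigr)>0\quad\text{for some integer }k\geq1 .
\end{equation}

\step{Second}
Fix $k\geq1$ and $\rho,\eta>0$. Denoting open balls by $\mathcal B(z,\rho)$, set
$$\Psi(\vartheta,x,x')=P_k^\vartheta\Bigl(x,\bigl\{z\tq P_k^\vartheta(x',\mathcal B(z,\rho))>\eta\bigr\}\Bigr).$$
This function is lower semicontinuous, by the continuity of $\Phi$ and two applications of Fatou's lemma.

Condition on $\sigma_n=s$, where $s<-k$. Given $(U,\xi_n,\xi'_n)$, let $Z$ and $Z'$ be independent, with laws $P_k^{\theta\cdot s}(\xi_n,\cdot)$ and $P_k^{\theta\cdot s}(\xi'_n,\cdot)$. Then $Z'$ is almost surely admissible for $(\theta\cdot(s+k),Z)$. Indeed, if the height of $Z$ is rigid, so is that of $\xi_n$ by \eqref{eq:noentry}. In that case $U\in\Gamma$ by (a), so $\xi_n$ and $\xi'_n$ have the same rigid height, and hence so do $Z$ and $Z'$.

Set $\delta=|h_{s+k}(Z)-h_s(\xi_n)|$ and $\delta'=|h_{s+k}(Z')-h_s(\xi'_n)|$. On the event $|Z'-Z|<\rho$,
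$$\Delta_n\leq\delta+o_{s+k}(Z,\rho)+\delta' .$$
Given $(U,\xi_n,\xi'_n,Z)$, this event has probability $\pi=P_k^{\theta\cdot s}(\xi'_n,\mathcal B(Z,\rho))$. Multiply by $\pi^{-1}\mathbf 1_{\{\pi>\eta,\ |Z'-Z|<\rho\}}$ and take expectations. Still given $\sigma_n=s$, we get
\begin{equation}\label{eq:key}
\expect\bigl(\Delta_n\Psi(\theta\cdot s,\xi_n,\xi'_n)\bigr)\leq\expect\delta+\int o_{s+k}(x,\rho)\,d\mu_{s+k}(x)+\eta^{-1}\expect\delta' .
\end{equation}

\step{Third}
The sequence $(h_s(X(s)))_{s\leq0}$ is a martingale with values in $[0,1]$, so the expected squares of its increments are summable. Hence $\expect\delta\to0$ as $s\to-\infty$, and likewise $\expect\delta'\to0$. Average \eqref{eq:key} over $s$. The $k$ omitted values contribute at most $k/n$. Letting $n\to\infty$ along the subsequence, lower semicontinuity gives
$$\expect\bigl(\Delta\,\Psi(\vartheta,\xi,\xi')\bigr)\leq\omega(\rho).$$
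As $\eta$ decreases to $0$, $\Psi(\vartheta,\xi,\xi')$ increases to a limit which is at least the probability in \eqref{eq:linked}. Letting then $\rho\to0$, Lemma~\ref{lem:average} yields
$$\expect\Bigl(\Delta\,P_k^\vartheta\bigl(\xi,\supp P_k^\vartheta(\xi',\cdot)\bigr)\Bigr)=0\qquad\text{for every }k\geq1 .$$
By \eqref{eq:linked}, $\Delta=0$ almost surely. Since $g$ is arbitrary, \eqref{eq:Delta} gives $\mu_0=\mu'_0$.
\finproof

\proofof{Theorem \ref{theo:minimal}}
Let $\Theta_1$ be given by Lemma~\ref{lem:quantile}, or $\Theta_1=\Theta$ if $\kappa=0$. Let $\Theta_0$ be the residual set of $\theta$ such that $\theta\cdot s\in\Theta_1$ for all integers $s$. It equals $\Theta$ in the two special cases of the theorem. Let $\theta\in\Theta_0$. Any two points of $\M_\theta$ lie on entire orbits in $\M$, so they coincide by (d) and Proposition~\ref{prop:unique}. The same holds over $\theta\cdot s$ for every integer $s$. The equality $\M_{\theta\cdot(s+t)}=\M_{\theta\cdot s}\cdot t$ extends this to all real times.
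\finproof

\subsection{The trichotomy}

\begin{theorem}\label{theo:main}{\bf(Recurrent solutions of an equation with a bounded solution)}
Let $A$ and $Q$ satisfy {\rm(i)} and {\rm(ii)}.
\begin{enumerate}
\item Let $\kappa\leq1$ and let $f$ satisfy {\rm(iii)}. Assume that, for some point of $\Theta$, \eqref{eq:SDE} has a solution which is bounded in probability on $[0,\infty)$. Then there is a residual set $\Theta_0\subset\Theta$ such that, for every almost automorphic point $\theta\in\Theta_0$, \eqref{eq:SDE} has a solution $X^\theta$ on $\R$ which is almost automorphic in distribution.

If $\kappa=0$, or if $\kappa=1$ and there is no invariant hyperplane, then $\Theta_0=\Theta$, and $X^\theta$ is almost periodic in distribution whenever $\theta$ is almost periodic. If $\kappa=0$, then $X^\theta$ is unique in law among the solutions which are bounded in probability on $\R$.

\item Let $\kappa\geq1$. There is a dissipative Lipschitz drift, smooth and quasi-periodic in time, for which \eqref{eq:intro} has no solution which is almost automorphic in one-dimensional distributions, and no equation of the hull has a solution which is almost periodic in one-dimensional distributions.

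\item Let $\kappa\geq2$. There is a dissipative Lipschitz drift, smooth and quasi-periodic in time, for which no equation of the hull has a solution which is almost automorphic in one-dimensional distributions.
\end{enumerate}
\end{theorem}
\proof
Part 3 follows from Example~\ref{ex:two} if $\dim V\geq2$, and from Example~\ref{ex:infinite} otherwise. Part 2 follows from Example~\ref{ex:one} if $\kappa=1$, and from Part 3 otherwise.

We prove Part 1. By Lemma~\ref{lem:compact}, the given solution has a relatively compact forward orbit in $\Theta\times\laws(H)$. Its closure contains a minimal set $\M$. Let $\Theta_0$ be given by Theorem~\ref{theo:minimal}. For $\theta\in\Theta_0$, the unique points $m_t$ of the fibres $\M_{\theta\cdot t}$ form an entire orbit. Let $X^\theta$ be a solution with these marginals.

Assume that $\theta$ is almost automorphic. Every real sequence has a subsequence $(t_n)$ such that $\theta\cdot t_n\to\widehat\theta$ and $\widehat\theta\cdot(-t_n)\to\theta$ for some $\widehat\theta$, and such that $m_{t_n-j}$ converges for each $j\in\N$. By continuity of the semiflow, $m_{t+t_n}\to\widehat m_t$ for all $t$, where $(\widehat m_t)$ is an entire orbit in $\M$ over $\widehat\theta$. Every cluster point of $(\widehat m_{t-t_n})$ lies in $\M_{\theta\cdot t}$, so $\widehat m_{t-t_n}\to m_t$.

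Let $\widehat X$ be a solution with marginals given by $(\widehat m_t)$. The law of a solution on a compact interval depends continuously on the state of the semiflow at its left end. So, in $\laws(C(\R,H))$ and for every $t$,
\begin{align*}
\law X^\theta(t+t_n+\cdot)&\to\law\widehat X(t+\cdot),\\
\law\widehat X(t-t_n+\cdot)&\to\law X^\theta(t+\cdot).
\end{align*}
Thus $X^\theta$ is almost automorphic in distribution.

If $\Theta_0=\Theta$, then $\M$ is the graph of a continuous map. So $\theta\mapsto\law X^\theta$ is continuous, and $\law X^\theta(t+\cdot)=\law X^{\theta\cdot t}$. This gives almost periodicity.

Finally, let $\kappa=0$. By Lemma~\ref{lem:compact}, two solutions which are bounded in probability on $\R$ give entire orbits in a common compact set. Proposition~\ref{prop:unique} applies to all their translates, with $\Gamma=(0,1)$. So they have the same marginals, and hence the same law.
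\finproof

\begin{remark}
If the given solution is bounded in $L^p$, Fatou's lemma bounds the $p$th moments of all laws in $\M$. Then $X^\theta$ is almost automorphic in $p'$-distribution, in the sense of \cite{BCMRS}, for every $p'<p$.
\end{remark}

\begin{remark}
Let $\varphi$ be uniformly Lipschitz in the state variables and almost periodic in $t$. The oscillator $\ddot x=\varphi(t,x,\dot x)+\dot W$ has $\kappa=1$. It has no invariant hyperplane, since the velocity is not constant on a line of fixed position. So one solution bounded in probability yields a solution which is almost periodic in distribution, whatever the damping.

The equation $du=(\Delta u+\varphi(t,u))\,dt+dW$ on a smooth bounded domain, with Neumann boundary conditions, has $\kappa=1$ when $\ker Q$ consists of the constants. Part 1 of Theorem~\ref{theo:main} applies to it for every Lipschitz constant, however fast the eigenvalues of $Q$ decay.
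\end{remark}

\end{document}
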